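\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm,enumerate,cite,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{RH Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\epsilon}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\qas}{q_{\rm as}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
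\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\zn}{zn}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bpm{\begin{pmatrix}}
\def\epm{\end{pmatrix}}

\title{\bfseries Delayed fronts, envelope solitons and a collisionless shock for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the edge of the oscillatory wedge generated by modulational instability in the focusing nonlinear Schr\"odinger equation. Zhang, Geng and Wang described a layer of width $t^{1/3}$ around this edge by a tritronqu\'ee Painlev\'e-II function. They assumed that the reflection coefficient does not vanish at the critical spectral point. We remove this assumption and show that the answer depends on the order $m$ of vanishing.

For every $m\ge1$ we obtain a single Fredholm determinant formula, in a region wider than the Painlev\'e layer by a power of $t$. The Painlev\'e term is replaced by an Airy term of size $t^{-(m+1)/3}$. The nonlinear front lags behind the edge by a distance of order $t^{1/3}(\log t)^{2/3}$. It consists of a train of envelope solitons, followed by a collisionless shock with an elliptic envelope, after which the amplitude reaches that of the Biondini--Mantzavinos wave. For $m=0$ we show that the known error $\cO(t^{-2/3}\log t)$ is attained, and we reduce it to $\cO(t^{-2/3})$ by a shift of the Painlev\'e variable.
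\end{abstract}

\tableofcontents

\section{Introduction}

A constant wave train of the focusing nonlinear Schr\"odinger (NLS) equation is unstable to long-wave perturbations~\cite{ZO}. On the line, the nonlinear development of this modulational instability is described by the initial-value problem (IVP)
\be\label{E:ivp}
\ii q_t+q_{xx}+2(|q|^2-q_o^2)q=0,\qquad q(x,0)=f(x),\qquad \lim_{x\to\pm\infty}q(x,t)=q_\pm,
\ee
where $|q_\pm|=q_o>0$. Replacing $q$ by $q_-^{-1}q(x/q_o,t/q_o^2)$, we assume from now on that $q_o=q_-=1$.

The inverse scattering transform (IST) for \eqref{E:ivp} is due to Biondini and Kova\v{c}i\v{c}~\cite{BK}. It expresses $q$ through a Riemann--Hilbert (RH) problem built from a reflection coefficient $r(k)$, and this problem can be analyzed by the steepest descent method of Deift and Zhou~\cite{DZ}. As in the works discussed below, $q$ is the solution given by the RH problem and there is no discrete spectrum (Assumption~\ref{As}). The datum satisfies
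\be\label{E:decay}
e^{|x|}(f-q_\pm)\in L^1(\R_\pm),\qquad f'\in L^1(\R).
\ee
The condition on $f'$ gives $r(k)=\cO(1/k)$ on $\R$, so that the phase integrals below converge.

Biondini and Mantzavinos~\cite{BM} proved that along rays $\xi=x/t$ the solution approaches a plane wave if $|\xi|>4\sqrt2$, and a modulated elliptic wave if $0<|\xi|<4\sqrt2$. Discrete eigenvalues were included in~\cite{BLM}. At the left edge $\xi_c=-4\sqrt2$ of the wedge, two stationary points merge at $k_c=-1/\sqrt2$. Zhang, Geng and Wang~\cite{ZGW} analyzed the layer $|\xi-\xi_c|\le Ct^{-2/3}$. Assuming
\be\label{E:generic}
r(k_c)\ne0,
\ee
they found a correction to the plane wave of order $t^{-1/3}$, with error $\cO(t^{-2/3}\log t)$. The correction is built from a tritronqu\'ee Painlev\'e-II solution that was studied by Miller~\cite{Miller} and first arose for rogue waves of infinite order~\cite{BLMi}. The same layer has since been treated for the Manakov system~\cite{ZGXJ}.

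If \eqref{E:generic} fails, the Painlev\'e correction is identically zero. The results above then do not say where the oscillations begin or what they look like. The purpose of this paper is to answer these questions. The function $r$ is analytic near $k_c$. Leaving aside the plane wave, for which $r\equiv0$, we write
\[
r(k)=r_m(k-k_c)^m+\cO\bigl((k-k_c)^{m+1}\bigr),\qquad r_m\neq0 .
\]
Every $m\ge0$ occurs for smooth, compactly supported perturbations of the background (Lemma~\ref{L:data}).

To state the results, set
\be\label{E:scales}
\rho=\Bigl(\frac{8\sqrt6}{9}\,t\Bigr)^{1/3},\qquad
y=\frac{2(x+4\sqrt2\,t)}{\sqrt3\,\rho},\qquad
\ay=1+|y|,\qquad \tau=|r_m|\rho^{-m}.
\ee
The variable $y$ is that of~\cite{ZGW}, and $y>0$ inside the wedge. Let
\[
\nu(k)=-\frac1{2\pi}\log\bigl(1+r(k)\bar r(k)\bigr),\qquad
g_\infty=-\int_{-\infty}^{k_c}\frac{\nu(s)\,ds}{\sqrt{s^2+1}},
\]
and define the carrier phase
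\be\label{E:phi}
\phi=-\sqrt6\,(x+\sqrt2\,t)+\omega(k_c)-2\nu(k_c)\log\rho-\arg r_m-\frac{m\pi}2,
\ee
where the real constant $\omega(k_c)$ is given by \eqref{E:omega}. For $Z\in\C$ and $J\in\R$ put
\be\label{E:qas}
\qas[Z,J]=e^{2\ii g_\infty}\left\{1+\frac2\rho\left(\im Z+\frac{\ii}{\sqrt3}\re Z+\ii\sqrt{\frac23}\,J\right)\right\}.
\ee
For $m\ge1$, let $K$ be the positive trace class operator on $L^2(\R_+)$ with kernel
\be\label{E:K}
K(s,s')=\frac{\sqrt{w(s)w(s')}}{2\pi(s+s')},\qquad w(s)=\tau s^me^{ys-s^3}.
\ee
Define real functions $u=u(y;\tau)$ and $J=J(y;\tau)$ by
\be\label{E:uJ}
J+\ii u=2\,\partial_y\log\det(1+\ii K).
\ee
Our main result is the following.

\begin{theorem}[Uniform asymptotics in the degenerate case]\label{Th:main}
Suppose that \eqref{E:decay} and Assumption~\ref{As} hold and that $m\ge1$. There is $\eps_0>0$ such that, as $t\to\infty$, uniformly for $|y|\le\eps_0t^{1/6}$,
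\be\label{E:main}
q(x,t)=\qas\bigl[-ue^{-\ii\phi},J\bigr]+\cO\bigl(t^{-2/3}\ay^4\bigr).
\ee
Here $0<u\le C\ay^{1/2}$ and $J=\int_{-\infty}^yu(y';\tau)^2\,dy'$. In particular,
\[
|q(x,t)|=1+\frac2\rho\,u\sin\phi+\cO\bigl(t^{-2/3}\ay^4\bigr).
\]
\end{theorem}

Thus $u$ is the envelope of the oscillations. To describe it, set
\be\label{E:Y}
y_*=3\Bigl(\frac m6\log t\Bigr)^{2/3},\qquad s_0=\sqrt{\frac y3},\qquad Y=s_0^3,\qquad \kappa=-\frac{\log(\tau s_0^m)}{Y}.
\ee
For $0<\kappa<2$, there are unique numbers $0<\eta_1<\eta_2$ such that
\be\label{E:eta}
\eta_1^2+\eta_2^2=2,\qquad 3\int_0^{\eta_1}|\cR(s)|\,ds=\kappa,\qquad\text{where}\quad \cR(s)^2=(s^2-\eta_1^2)(s^2-\eta_2^2).
\ee
Let $\bK,\bK'$ be the complete elliptic integrals of modulus $2\sqrt{\eta_1\eta_2}/(\eta_1+\eta_2)$. The Jacobi function $\dn$ and the Jacobi zeta function $\zn$ are taken with the same modulus. Put
\begin{gather*}
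\Omega=3\int_{\eta_1}^{\eta_2}|\cR|\,ds,\qquad \psi_0=-m\frac{\bK'}{\bK}\log(\eta_1\eta_2),\qquad \beta=Y\Omega-\psi_0,\\
F_1=\frac{\psi_0}\pi\int_0^{\eta_1}\frac{s^2\,ds}{|\cR|}+\frac m\pi\int_{\eta_1}^{\eta_2}\frac{s^2\log s\,ds}{|\cR|}.
\end{gather*}

\begin{theorem}[Structure of the edge]\label{Th:zones}
Under the hypotheses of Theorem~\ref{Th:main}, the following hold uniformly as $t\to\infty$.
\begin{enumerate}[(i)]
\item \emph{Airy zone.} For $y$ in a bounded set,
\[
q(x,t)=\qas\bigl[-\tau\mathcal A^{(m)}(y)e^{-\ii\phi},0\bigr]+\cO\bigl(t^{-(m+2)/3}\bigr),\qquad
\mathcal A(y)=\frac{(\mathrm{Bi}-\ii\mathrm{Ai})(3^{-1/3}y)}{2\cdot3^{1/3}}.
\]
\item \emph{Soliton train.} Fix an integer $n\ge0$ and let
\[
\Lambda_j=\frac{j!\,\tau s_0^m\,e^{2Y}}{4\sqrt{3\pi Y}\,(24Y)^j}.
\]
For $y\ge1$ with $\Lambda_n\le1$,
\be\label{E:sol}
J+\ii u=s_0\sum_{j=0}^n\bigl(1+\tanh\log\Lambda_j+\ii\sech\log\Lambda_j\bigr)+\cO\Bigl(\frac{\min(1,\Lambda_0)}y\Bigr).
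\ee
\item \emph{Collisionless shock.} Let $y/y_*$ lie in a compact subset of $(1,\infty)$, so that $\kappa=2(y_*/y)^{3/2}+o(1)$. With $U=\bK(1+\beta/\pi)$,
\be\label{E:shock}
\begin{aligned}
u&=s_0\,\frac{\eta_1+\eta_2}2\dn U+\cO(y^{-1}),\\
J&=\frac{y^2}{12}\bigl(1-\eta_1^2\eta_2^2\bigr)+s_0\Bigl(F_1+\frac{\eta_1+\eta_2}2\zn U\Bigr)+\cO(y^{-1}).
\end{aligned}
\ee
\item \emph{Saturation.} If $y/y_*\to\infty$, then $u=\sqrt{y/6}\,(1+o(1))$ and $J=\frac{y^2}{12}(1+o(1))$. If also $y=o(t^{2/21})$, then
\be\label{E:sat}
|q(x,t)|=1+\Bigl(\frac{\xi-\xi_c}{2\sqrt2}\Bigr)^{1/2}\bigl(\sin\phi+o(1)\bigr).
\ee
\end{enumerate}
\end{theorem}

We also sharpen the theorem of~\cite{ZGW} in its own setting. For $m=0$, let $\cV(y)$ and $\widehat\cV(y)$ be the functions used there. They are recalled in Section~\ref{S:PII}. The function $\widehat\cV$ is purely imaginary, and $\cV'/\cV$ is the tritronqu\'ee solution.

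\begin{theorem}[Sharp error in the generic case]\label{Th:generic}
Suppose that \eqref{E:decay} and Assumption~\ref{As} hold and that $m=0$. Put $\tilde y=y-2\nu'(k_c)\rho^{-1}\log\rho$. For each $C_0>0$, uniformly for $|y|\le C_0$,
\be\label{E:gen}
q(x,t)=\qas\bigl[\cV(\tilde y)e^{-\ii\phi},-\ii\widehat\cV(\tilde y)\bigr]+\cO(t^{-2/3}).
\ee
With $y$ in place of $\tilde y$, the leading terms are those of~\cite[Theorem~1.1]{ZGW}. If $\nu'(k_c)\ne0$, the supremum over $|y|\le C_0$ of the error in that formula is at least $ct^{-2/3}\log t$ for large $t$.
\end{theorem}

\begin{remark}[Position and height of the front]
The $j$th soliton in \eqref{E:sol} is centered where $\Lambda_j=1$, that is, where
\[
2Y=\frac m3\log t+\Bigl(j+\frac12-\frac m3\Bigr)\log\log t+\cO(1).
\]
Its position, and the amplitude of $|q|-1$ at its center, are therefore
\[
x+4\sqrt2\,t\sim\Bigl(\frac{3\sqrt2}4\,m^2\,t\log^2t\Bigr)^{1/3},\qquad
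\frac{2s_0}\rho\sim\Bigl(\frac{\sqrt6\,m\log t}{4t}\Bigr)^{1/3}.
\]
Ahead of the front, for $1\le y\le(1-\eps)y_*$, we have $q=e^{2\ii g_\infty}+\cO(t^{-1/3-c})$. Far behind it, the amplitude in \eqref{E:sat} no longer depends on the datum. It is the leading behavior, as $\xi\downarrow\xi_c$, of the amplitude $\alpha_{\rm im}$ of the elliptic wave in~\cite{BM}.
\end{remark}

\begin{remark}[Related work]
Formula \eqref{E:uJ} is the determinant formula for a modified KdV soliton gas, due to Girotti, Grava, Jenkins, McLaughlin and Minakov~\cite{GGJMM} and based on Wadati's multisoliton formula. Extracting a soliton train from a Fredholm expansion goes back to Khruslov~\cite{Kh}. Such trains were obtained by RH methods in~\cite{CG,BeMi,KM}, and the Gaussian mechanism in (ii) is the one in Claeys and Grava~\cite{CG}.

The collisionless shock was found for KdV by Ablowitz and Segur~\cite{AS}. The $g$-function in (iii) is that of Deift, Venakides and Zhou~\cite{DVZ}; see~\cite{Bo,FWZ} for other settings. In those problems the shock is tied to total reflection or to a limiting Stokes multiplier, whereas here it is caused by a zero of $r$.

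The main new tool is Lemma~\ref{L:stab}. It shows that the soliton gas problem is stable under complex relative perturbations of its weight, although that weight is exponentially large. This is why one parametrix covers the whole region in Theorem~\ref{Th:main}.
\end{remark}

\begin{remark}
The right edge of $q(x,t)$ is the left edge of $q(-x,t)$. The theorems apply to it with the scattering data of $f(-x)$.
\end{remark}

\noindent{\bf Organization of the paper.}
Section~\ref{S:rh} recalls the RH problem and constructs data with any given $m$. Section~\ref{S:main} proves Theorem~\ref{Th:main}. Section~\ref{S:core} treats bounded $y$, and Section~\ref{S:zones} proves parts (ii)--(iv) of Theorem~\ref{Th:zones}. The determinant parametrix is built in Appendix~\ref{App}, which is independent of the other sections.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item The constants $C,c>0$ may depend on the datum, but not on $x$, $t$, $y$ or $\tau$.
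\item An asterisk is complex conjugation, and $\bar h(k)=h(k^*)^*$. Logarithms are principal.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $e_1,e_2$ is the standard basis of $\C^2$. Vectors carry the Euclidean norm.
\item A subscript $+$ or $-$ on a sectionally analytic function denotes its boundary value from the left or the right of an oriented contour.
\end{itemize}

\section{A Riemann--Hilbert formulation}\label{S:rh}

We first collect the facts that we need from~\cite[Section~2]{BM}; see also~\cite[Section~2]{ZGW}. Let $B=[-\ii,\ii]$, oriented upward. Let $\lambda(k)=(k^2+1)^{1/2}$ be analytic off $B$ with $\lambda\sim k$ at infinity, and set
\[
\theta(\xi,k)=\lambda(\xi-2k),\qquad d(k)=\frac{2\lambda}{\lambda+k},\qquad
\mathcal E_\pm=\bpm1&\ii(\lambda-k)/q_\pm^*\\ \ii(\lambda-k)/q_\pm&1\epm .
\]
The Jost matrices $\Psi_\pm=(\Psi_{\pm1},\Psi_{\pm2})$ solve the Lax pair, whose spatial half is
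\[
\Psi_x=\bpm \ii k&q\\-q^*&-\ii k\epm\Psi,
\]
and they satisfy $\Psi_\pm\sim\mathcal E_\pm e^{\ii t\theta\sigma_3}$ as $x\to\pm\infty$. The scattering data are defined by
\[
\Psi_-=\Psi_+\bpm a&-\bar b\\ b&\bar a\epm,\qquad a\bar a+b\bar b=1,\qquad r=-\frac b{\bar a}.
\]
The function $a$ is analytic in $\C_-\setminus B$. By \eqref{E:decay} and the Volterra equations for $\Psi_\pm$, both $a$ and $b$ continue analytically to $\{|\im\lambda|<1/2\}\setminus B$; cf.~\cite[Lemma~3.1]{BM}.

\begin{assume}\label{As}
The function $a$ has no zeros in $\C_-\cup\R\cup B$.
\end{assume}

Under this assumption the matrix
\[
M=\Bigl(\frac{\Psi_{+1}}{\bar ad},\,\Psi_{-2}\Bigr)e^{-\ii t\theta\sigma_3}\quad\text{in }\C_+,\qquad
M=\Bigl(\Psi_{-1},\,\frac{\Psi_{+2}}{ad}\Bigr)e^{-\ii t\theta\sigma_3}\quad\text{in }\C_-
\]
is analytic off $\R\cup B$, has determinant one, and tends to $I$ at infinity. On $\R$ it satisfies
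\be\label{E:jumpR}
M_+d^{\sigma_3/2}=M_-d^{-\sigma_3/2}\bpm1+r\bar r&\bar re^{2\ii t\theta}\\ re^{-2\ii t\theta}&1\epm .
\ee
The solution of the IVP is recovered from
\be\label{E:recon}
q(x,t)=-2\ii\lim_{k\to\ii\infty}kM_{12}(x,t,k).
\ee

The next lemma shows that every value of $m$ occurs. Since $\nu=\frac1{2\pi}\log(1-|b|^2)$ on $\R$, it also shows that $\nu'(k_c)\ne0$ occurs.

\begin{lemma}\label{L:data}
Fix $n\ge0$ and $\mathbf c\in\C^{n+1}$. For all small $\varepsilon>0$ there is a real $\varphi\in C_c^\infty(-1,1)$ such that $f=1+\varphi$ satisfies Assumption~\ref{As} and $(b(k_c),\dots,b^{(n)}(k_c))=\varepsilon\mathbf c$.
\end{lemma}

\begin{proof}
Here $\mathcal E_\pm=\mathcal E$, and
\[
\mathcal E^{-1}\bpm0&\varphi\\-\varphi&0\epm\mathcal E=\frac\varphi\lambda\bpm \ii&k\\-k&-\ii\epm.
\]
The Volterra kernel for $\Psi_{-1}e^{-\ii\lambda x}$ is $\mathcal E\,\mathrm{diag}(1,e^{-2\ii\lambda(x-x')})\mathcal E^{-1}$. It is bounded uniformly for $\im\lambda\le0$ and $0\le x-x'\le2$. One iteration gives
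\begin{align*}
\lambda a&=\lambda+\ii\int\varphi\,dx+\cO\bigl((1+|\lambda|)\|\varphi\|_{L^1}^2\bigr)&&\text{for }\im\lambda\le0,\\
b&=-\frac k\lambda\int\varphi e^{2\ii\lambda x}dx+\cO\bigl(\|\varphi\|_{L^1}^2\bigr)&&\text{near }k_c .
\end{align*}
We have $k_c\lambda'(k_c)\neq0$, and the functions $1$, $x^j\cos\sqrt6x$, $x^j\sin\sqrt6x$ are linearly independent. Hence the smooth map
\[
\varphi\mapsto\Bigl(\int\varphi\,dx,\ b(k_c),\dots,b^{(n)}(k_c)\Bigr)\in\R\times\C^{n+1}
\]
has surjective derivative at $0$. The inverse function theorem, on a suitable finite-dimensional subspace, gives $\varphi=\cO(\varepsilon)$ with image $(-\varepsilon,\varepsilon\mathbf c)$. For $\im\lambda\le0$ we have $|\lambda-\ii\varepsilon|\ge\max(|\lambda|,\varepsilon)$. This dominates the error $\cO((1+|\lambda|)\varepsilon^2)$, so $a$ has no zeros.
\end{proof}

\section{Long-time asymptotics in the extended transition region}\label{S:main}

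Let $\cD_\eps=\{|k-k_c|<\eps\}$, with $\eps$ small and fixed, and let $z=\rho(k-k_c)$. Direct differentiation gives
\[
\partial_k\theta(\xi_c,k_c)=\partial_k^2\theta(\xi_c,k_c)=0,\qquad \partial_k^3\theta(\xi_c,k_c)=\tfrac{8\sqrt6}3,\qquad \lambda'(k_c)=\tfrac1{\sqrt3}.
\]
Also $2t\theta(\xi,k_c)=-\sqrt6(x+\sqrt2t)$. Since $\theta(\xi,k)=\theta(\xi_c,k)+(\xi-\xi_c)\lambda(k)$, in $\cD_\eps$ we have
\be\label{E:Theta}
\Theta(z):=2t\bigl[\theta(\xi,k)-\theta(\xi,k_c)\bigr]=yz+z^3+\cS(z),\qquad
|\cS'(z)|\le\frac C\rho\bigl(|y||z|+|z|^3\bigr).
\ee
Here $\cS$ is analytic, real for real $z$, and $\cS(0)=0$.

\subsection{Opening of lenses}\label{S:lens}

We use the deformations of~\cite[Section~4]{BM} and~\cite[Section~3.1]{ZGW}, combined into one step. The one difference is that the left lenses are opened at a point $k_0=k_c-L/\rho$ which we are free to choose, with $0\le L\le\eps\rho/2$.

\medskip\noindent\textbf{The contour.}
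In the second quadrant, write $k=\sinh(-\alpha+\ii\alpha')$ with $\alpha>0$ and $0<\alpha'<\pi/2$. Then
\[
\im\theta(\xi_c,k)=2\sin\alpha'\,(\cosh2\alpha\cos\alpha'-2\sqrt2\sinh\alpha),\qquad \im\lambda=\sinh\alpha\sin\alpha'.
\]
So two zero level arcs of $\im\theta(\xi_c,\cdot)$ leave $k_c$. One ends at $\ii$, and the other is unbounded. We have $\im\theta<0$ between them and in the first quadrant, and $\im\theta>0$ between the unbounded arc and $\R$. On the bounded arc,
\[
\im\lambda=\sinh\alpha\,\frac{1-2\sinh^2\alpha}{1+2\sinh^2\alpha}<\frac13 .
\]
We can therefore choose the following contours inside $\{|\im\lambda|<1/2\}$.
\begin{itemize}
\item $\Sigma_1$ runs in $\C_+$ from $-\infty$ to $k_0$. In $\cD_\eps$ it is given by $z=-L+se^{5\pi\ii/6}$, $s\ge0$.
\item $\Sigma_3$ runs in $\C_+$ from $k_c$ to $+\infty$, passing above $\ii$. In $\cD_\eps$ it is given by $z=\ii s$, $s\ge0$.
\item $\Sigma_2$ and $\Sigma_4$ are the complex conjugates of $\Sigma_1$ and $\Sigma_3$, and $\Sigma_5=[k_0,k_c]$.
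\item Outside $\cD_\eps$, and for $\xi$ near $\xi_c$, $\im\theta\ge c|k|$ on $\Sigma_1$ and $\im\theta\le-c|k|$ on $\Sigma_3$.
\end{itemize}
Put $\Sigma=\bigcup_{j=1}^5\Sigma_j$.

\medskip\noindent\textbf{The scalar function.}
Define
\[
D(k)=\exp\Bigl\{\ii\lambda(k)\int_{-\infty}^{k_c}\frac{\nu(s)\,ds}{\lambda(s)(s-k)}\Bigr\},
\]
which is $\delta e^{-\ii g}$ in the notation of~\cite{ZGW}. It satisfies $D_+=(1+r\bar r)D_-$ on $(-\infty,k_c)$ and $D_+D_-=1$ on $B$. Moreover $\bar D=1/D$ and $D(\infty)=e^{-\ii g_\infty}$. The function
\be\label{E:omega}
\omega(k)=2\lambda(k)\int_{-\infty}^{k_c}\frac{\nu(s)\,ds}{\lambda(s)(s-k)}-2\nu(k)\log(k-k_c)
\ee
has no jump in $\cD_\eps$ and grows at most logarithmically at $k_c$. Hence it is analytic in $\cD_\eps$, and it is real on the real axis. Thus
\be\label{E:Dloc}
D(k)^2=(k-k_c)^{2\ii\nu(k)}e^{\ii\omega(k)},\qquad k\in\cD_\eps .
\ee
If $m\ge1$, then $\nu(k)=\cO((k-k_c)^2)$, and so $D^2=e^{\ii\omega(k_c)}(1+\cO(k-k_c))$.

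\medskip\noindent\textbf{The deformation.}
Let
\begin{align*}
V_1&=\bpm1&\frac{\bar r}{1+r\bar r}D^2e^{2\ii t\theta}\\0&1\epm,&
V_2&=\bpm1&0\\ \frac r{1+r\bar r}D^{-2}e^{-2\ii t\theta}&1\epm,\\
V_3&=\bpm1&0\\ rD^{-2}e^{-2\ii t\theta}&1\epm,&
V_4&=\bpm1&\bar rD^2e^{2\ii t\theta}\\0&1\epm .
\end{align*}
Note that $r/(1+r\bar r)=-ab$, so all four matrices are analytic in the lenses. Let $G_0$ equal $V_1^{-1},V_2,V_3^{-1},V_4$ in the regions between $\R$ and $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ respectively, and let $G_0=I$ elsewhere. Set
\[
\widehat M=e^{-\ii g_\infty\sigma_3}\,M\,d^{\pm\sigma_3/2}D^{-\sigma_3}G_0,\qquad k\in\C_\pm .
\]
By \eqref{E:jumpR}, the jump $V$ of $\widehat M$ is $V_j$ on $\Sigma_j$ for $j\le4$, and $(V_2)_-(V_1)_+$ on $\Sigma_5$. There is no other jump on $\R$. Near $B$,
\[
\widehat M=e^{-\ii g_\infty\sigma_3}d^{-1/2}\Psi_-e^{-\ii t\theta\sigma_3}D^{-\sigma_3}.
\]
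As in~\cite{BM,ZGW}, this has the constant jump $-\ii\sigma_1$ on $B$ and at most fourth-root singularities at $\pm\ii$. Finally, $\widehat M\to I$ at infinity, and \eqref{E:recon} becomes
\be\label{E:recon2}
q=-2\ii e^{2\ii g_\infty}\lim_{k\to\ii\infty}k\widehat M_{12}.
\ee

\subsection{The local parametrix and outer parametrix}

\noindent\textbf{Outer parametrix.}
The matrix $P=d^{-1/2}\mathcal E_-$ has determinant one and the same jump and singularities on $B$ as $\widehat M$. At infinity, $P=I+\frac{\ii}{2k}\sigma_1+\cO(k^{-2})$. The entries of $P_c=P(k_c)$ satisfy
\[
P_{11}^2=\tfrac12\bigl(1+\tfrac1{\sqrt3}\bigr),\qquad P_{12}^2=-\tfrac12\bigl(1-\tfrac1{\sqrt3}\bigr),\qquad P_{11}P_{12}=-\tfrac{\ii}{\sqrt6}.
\]
For traceless $X$ we have $(P_cXP_c^{-1})_{12}=P_{11}^2X_{12}-P_{12}^2X_{21}-2P_{11}P_{12}X_{11}$. Consequently
\be\label{E:alg}
e^{2\ii g_\infty}\Bigl(1-\frac{2\ii}\rho(P_cXP_c^{-1})_{12}\Bigr)=\qas[Z,J]\qquad\text{if}\quad X=\bpm \ii J&-Z^*\\ Z&-\ii J\epm .
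\ee

\noindent\textbf{Local parametrix.}
Let $m\ge1$ and $|y|\le\eps_0t^{1/6}$. We choose
\[
L=8\ay^2,\qquad \delta=L/\rho,\qquad s_*=4\ay^{1/2}.
\]
By taking $\eps_0$ small we make $\delta$ as small as we wish. Note also that $\tau\le C/\rho\le C\delta$.

Put $\widetilde V=e^{-\ii\phi\sigma_3/2}Ve^{\ii\phi\sigma_3/2}$. Let $H(s)$ be the $(2,1)$ entry of $\widetilde V$ at $z=\ii s$. The $(1,2)$ entry at $z=-\ii s$ is then $H(s)^*$. By \eqref{E:phi}, \eqref{E:Theta} and \eqref{E:Dloc},
\[
H(s)=w(s)\bigl(1+\cO(s/\rho)\bigr)e^{-\ii\cS(\ii s)},\qquad 0\le s\le\eps\rho,
\]
with $w$ as in \eqref{E:K}. For $s\le s_*$ we have $|\cS(\ii s)|\le C\delta$. For $s\ge s_*/2$ we have $|y|s\le s^3/4$ and $|\cS(\ii s)|\le C\eps s^3$. Hence
\be\label{E:H}
H=w\,(1+\cO(\delta))\quad\text{on }[0,s_*],\qquad |H|\le C\tau e^{-cs^3}\quad\text{on }[s_*/2,\eps\rho].
\ee
Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $[0,s_*/2]$ and to $0$ beyond $s_*$. We take as local parametrix the solution $N=N[\chi H]$ of RH Problem~\ref{RHP:N}, and we write $V^N$ for its jump.

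\begin{lemma}\label{L:loc}
On $\partial\cD_\eps$,
\be\label{E:match}
N=I+N^{(1)}/z+\cO(\delta^2),\qquad |N^{(1)}|\le C\delta\rho .
\ee
On $\Sigma\cap\cD_\eps$, with norms taken in the variable $k$,
\be\label{E:inner}
\bigl\|N_-(\widetilde V-V^N)N_+^{-1}\bigr\|_{L^\infty}\le C\delta,\qquad
\bigl\|N_-(\widetilde V-V^N)N_+^{-1}\bigr\|_{L^1}\le C\delta^2 .
\ee
Moreover,
\be\label{E:N1}
N^{(1)}=\bpm \ii J&u\\-u&-\ii J\epm+\cO(\delta^2\rho).
\ee
\end{lemma}

\begin{proof}
By \eqref{E:H}, Lemma~\ref{L:stab} applies with $\varepsilon=C\delta$. It gives \eqref{E:match}. It also gives \eqref{E:N1}, because $\tau+\delta\ay^{1/2}\le C\delta L=C\delta^2\rho$. We prove \eqref{E:inner} on each part of the contour.

On $\Sigma_3$, the matrix in \eqref{E:inner} is $(1-\chi)H\,(Ne_2)(N_{22},-N_{12})$. It involves only the second column of $N$, whose length in $\C_+$ is at most one. By \eqref{E:H} its $L^\infty$ norm is $\cO(\tau)$ and its $L^1$ norm is $\cO(\tau/\rho)$. The arc $\Sigma_4$ is symmetric.

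On $\Sigma_5$, $N$ is unitary and $V^N=I$. Also $|\widetilde V-I|\le C|r|\le C\delta$, and the segment has length $\delta$.

On $\Sigma_1$ we have $|z|\ge L$, so $N^{\pm1}$ is bounded, and again $V^N=I$. For $z=-L+se^{5\pi\ii/6}$,
\[
\im(yz+z^3)\ge\tfrac12ys+\tfrac32L^2s+s^3,\qquad |\im\cS(z)|\le C\eps s\,(|y|+L^2+s^2).
\]
The second bound follows by integrating $\cS'$ vertically from the real axis. Since $|y|\le L^2$, we get $\im\Theta\ge s^3/2$. Therefore $|\widetilde V-I|\le C\rho^{-1}(L+s)e^{-s^3/2}$, which gives both bounds. The arc $\Sigma_2$ is symmetric.
\end{proof}

\subsection{The small norm RH problem}

Let $M^{\rm loc}=e^{\ii\phi\sigma_3/2}Ne^{-\ii\phi\sigma_3/2}$, and define
\[
E=\widehat MP^{-1}\quad\text{outside }\cD_\eps,\qquad E=\widehat M(M^{\rm loc})^{-1}P^{-1}\quad\text{inside }\cD_\eps .
\]
Then $E$ is analytic across $B$, including at $\pm\ii$. It jumps on $\Sigma\cup\partial\cD_\eps$, where the circle is oriented counterclockwise. Write its jump as $I+w^E$. Outside $\overline{\cD_\eps}$, $w^E=\cO(e^{-ct})$ in $L^1\cap L^\infty$.

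The contours are uniformly Carleson, so their Cauchy operators are uniformly bounded on $L^2$. Whenever $\|w^E\|_{L^\infty}$ is small, the standard Neumann series argument~\cite{Le} gives
\be\label{E:E1}
E^{(1)}:=\lim_{k\to\ii\infty}k(E-I)=-\frac1{2\pi\ii}\int w^E\,dk+\cO\bigl(\|w^E\|_{L^2}^2\bigr).
\ee
By \eqref{E:recon2} and the expansion of $P$,
\be\label{E:recon3}
q=e^{2\ii g_\infty}\bigl(1-2\ii E^{(1)}_{12}\bigr).
\ee

\begin{lemma}\label{L:small}
Let $N$ be any bounded local parametrix of determinant one that satisfies \eqref{E:match} and \eqref{E:inner}, where $\delta\ge1/\rho$ is small. Then
\[
E^{(1)}=\rho^{-1}P_cXP_c^{-1}+\cO(\delta^2),\qquad X=e^{\ii\phi\sigma_3/2}N^{(1)}e^{-\ii\phi\sigma_3/2}.
\]
\end{lemma}

\begin{proof}
On $\Sigma\cap\cD_\eps$, $w^E$ is the matrix in \eqref{E:inner} conjugated by the bounded matrix $Pe^{\ii\phi\sigma_3/2}$. On the circle,
\[
w^E=P\bigl((M^{\rm loc})^{-1}-I\bigr)P^{-1}=-\frac{PXP^{-1}}{\rho(k-k_c)}+\cO(\delta^2).
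\]
Thus $\|w^E\|_{L^\infty}$ and $\|w^E\|_{L^2}$ are $\cO(\delta)$. In \eqref{E:E1} everything is $\cO(\delta^2)$ except for the residue at $k_c$, which gives the stated term.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}

Combine Lemmas~\ref{L:loc} and~\ref{L:small}. By \eqref{E:N1}, the matrix $X$ has the form in \eqref{E:alg} with $Z=-ue^{-\ii\phi}$, up to an error $\cO(\delta^2\rho)$. Since $\delta^2\le Ct^{-2/3}\ay^4$, equation \eqref{E:recon3} gives \eqref{E:main}. The properties of $u$ and $J$ are proved in Lemmas~\ref{L:id} and~\ref{L:stab}. They imply $(u+J)/\rho=\cO(\delta)$, so taking the modulus in \eqref{E:main} gives the formula for $|q|$. \qed

\section{Long-time asymptotics for bounded \texorpdfstring{$y$}{y}}\label{S:core}

In this section $|y|\le C_0$ and we take $L=0$. The contour in $\cD_\eps$ then consists of four rays from $z=0$. By \eqref{E:Theta}, on each ray and for the sign that occurs in the jump there,
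\be\label{E:rays}
|e^{\pm\ii\Theta}|+|e^{\pm\ii(yz+z^3)}|\le Ce^{-c|z|^3},\qquad
|e^{\pm\ii\Theta}-e^{\pm\ii(yz+z^3)}|\le C\rho^{-1}e^{-c|z|^3}.
\ee

\subsection{Proof of Theorem~\ref{Th:zones}(i)}

No local parametrix is needed, so we take $E=\widehat MP^{-1}$ everywhere. On $(\Sigma_2\cup\Sigma_3)\cap\cD_\eps$,
\[
V_{21}=\tau e^{-\ii\phi}(-\ii z)^me^{-\ii(yz+z^3)}+\cO\bigl(\tau\rho^{-1}e^{-c|z|^3}\bigr).
\]
The entry $V_{12}$ on $\Sigma_1\cup\Sigma_4$ is its Schwarz conjugate. Hence $\|w^E\|_{L^\infty}=\cO(\tau)$ and $\|w^E\|_{L^2}^2=\cO(\tau^2/\rho)=\cO(\tau/\rho^2)$. Using $P(k)=P_c+\cO(|z|/\rho)$ in \eqref{E:E1}, we obtain
\[
E^{(1)}=\rho^{-1}P_c\bpm0&-Z^*\\Z&0\epm P_c^{-1}+\cO(\tau\rho^{-2}),\qquad
Z=-\frac{\tau e^{-\ii\phi}}{2\pi}\int_{\infty e^{2\pi\ii/3}}^{+\infty}s^me^{ys-s^3}ds,
\]
where $s=-\ii z$. The contour integrals for Ai and Bi in~\cite[(9.5.4), (9.5.5)]{DLMF} show that $Z=-\tau e^{-\ii\phi}\mathcal A^{(m)}(y)$. Now apply \eqref{E:alg} and \eqref{E:recon3}. \qed

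\subsection{Proof of Theorem~\ref{Th:generic}}\label{S:PII}

Let $m=0$ and $\nu_c=\nu(k_c)$. Consider the RH problem on the four infinite rays, normalized to $I$ at infinity, whose jumps are $V_1,\dots,V_4$ with the replacements
\[
r,\ \bar r\ \mapsto\ |r(k_c)|,\qquad D^2e^{2\ii t\theta}\ \mapsto\ z^{2\ii\nu_c}e^{\ii(yz+z^3)}.
\]
We use the following facts from~\cite{Miller} and~\cite[Appendix~A]{ZGW}. For every real $y$ this problem has a unique solution $M^X(z;y)$. It is bounded in $z$, locally uniformly in $y$, and
\[
M^X=I+\frac1z\bpm\widehat\cV&-\cV^*\\ \cV&-\widehat\cV\epm+\cO(z^{-2}),\qquad \widehat\cV\in\ii\R,\qquad \widehat\cV'=\ii|\cV|^2 .
\]
The function $\cV$ is real analytic and not identically zero.

We take $N(z)=M^X(z;\tilde y)$. Inserting $k-k_c=z/\rho$ in \eqref{E:Dloc} gives
\[
D^2=e^{\ii\omega(k_c)}\rho^{-2\ii\nu_c}z^{2\ii\nu_c}\,e^{\ii(\tilde y-y)z}\,e^{\varrho(z)},
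\]
where
\[
|\varrho(z)|\le\frac{C|z|(1+|\log|z||)}\rho+\frac{C|z|^2\log\rho}{\rho^2}\le\frac{C(1+|z|^2)}\rho .
\]
So the only term of size $\rho^{-1}\log\rho$ is linear in $z$, and it changes $y$ into $\tilde y$. Together with \eqref{E:rays}, this gives $|\widetilde V-V^N|\le C\rho^{-1}e^{-c|z|^3}$. Thus \eqref{E:match} and \eqref{E:inner} hold with $\delta=1/\rho$. Lemma~\ref{L:small}, \eqref{E:alg} and \eqref{E:recon3} now yield \eqref{E:gen}.

By Taylor's formula, the error made with $y$ in place of $\tilde y$ is
\[
-\frac{4\nu'(k_c)\log\rho}{\rho^2}\,e^{2\ii g_\infty}\Bigl[\im(\cV'e^{-\ii\phi})+\frac{\ii}{\sqrt3}\re(\cV'e^{-\ii\phi})+\ii\sqrt{\tfrac23}\,|\cV|^2\Bigr]+\cO(\rho^{-2}).
\]
Fix $y\in(-C_0,C_0)$ with $\cV(y)\ne0$. Increasing $x$ by $\pi/\sqrt6$ changes the sign of $e^{-\ii\phi}$ and moves $y$ by $\cO(1/\rho)$. The two values of the bracket add up to $2\ii\sqrt{2/3}\,|\cV(y)|^2+o(1)$. At least one of them therefore stays away from zero, which proves the lower bound. \qed

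\section{Long-time asymptotics behind the edge}\label{S:zones}

It remains to analyze $u$ and $J$. In this section $m\ge1$, the variables $y$ and $\tau\in(0,1]$ are independent, and a prime on a function of $y$ denotes $\partial_y$.

\subsection{The soliton train: proof of Theorem~\ref{Th:zones}(ii)}

For $y$ in a compact subset of $[1,\infty)$, both sides of \eqref{E:sol} are $\cO(\tau)$ by \eqref{E:forms}, while $\Lambda_0\ge c\tau$. So we may assume that $Y$ is large. By the Fredholm expansion and Cauchy's determinant,
\[
\det(1+\ii K)=\sum_{l\ge0}\ii^l\Delta_l,\qquad
\Delta_l=\frac1{l!}\int_{\R_+^l}\prod_{i<j}\Bigl(\frac{s_i-s_j}{s_i+s_j}\Bigr)^2\prod_{i=1}^l\frac{w(s_i)\,ds_i}{4\pi s_i}.
\]
Substitute $s_i=s_0(1+x_i/\sqrt{6Y})$, so that $ys_i-s_i^3=2Y-x_i^2/2+\cO(|x_i|^3Y^{-1/2})$. We apply Laplace's method, using
\[
\frac1{l!}\int_{\R^l}\prod_{i<j}(x_i-x_j)^2\,e^{-\sum x_i^2/2}\,dx=(2\pi)^{l/2}\prod_{j<l}j!.
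\]
The corrections of order $Y^{-1/2}$ are odd and integrate to zero. Hence, for each fixed $l\ge1$,
\be\label{E:Lap}
\Delta_l=\Lambda_0\cdots\Lambda_{l-1}\bigl(1+\cO(Y^{-1})\bigr),\qquad \Delta_l'=ls_0\Delta_l\bigl(1+\cO(Y^{-1})\bigr).
\ee

Next we bound the tail. The $\Delta_l$ are the elementary symmetric functions of the nonnegative eigenvalues of $K$. By Newton's inequalities, $\Delta_{l+1}/\Delta_l$ decreases with $l$. If $\Lambda_n\le C$, then $\Delta_{n+2}/\Delta_{n+1}\le C\Lambda_{n+1}\le C/Y$. Therefore
\[
\sum_{l\ge n+2}\Delta_l\le CY^{-1}\Delta_{n+1}.
\]
Each $\Delta_l$ is positive and convex in $y$, so $0\le\Delta_l'(y)\le s_0\Delta_l(y+1/s_0)$. This shift of $y$ changes $\Lambda_0,\dots,\Lambda_{n+1}$ by bounded factors. It follows that $\sum_{l\ge n+2}\Delta_l'\le Cs_0Y^{-1}\Delta_{n+1}$.

Now write $\Pi=\prod_{j=0}^n(1+\ii\Lambda_j)=\sum_{l=0}^{n+1}\ii^l\pi_l$. Since $\Lambda_{j+1}/\Lambda_j=\cO(1/Y)$, we have $\pi_l=\Delta_l(1+\cO(Y^{-1}))$. Also
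\[
\sum_{l\ge1}\pi_l=\prod_{j=0}^n(1+\Lambda_j)-1\le C\min(1,\Lambda_0)|\Pi|,\qquad
\sum_l l\,\ii^l\pi_l=\Pi\sum_{j=0}^n\frac{\ii\Lambda_j}{1+\ii\Lambda_j}.
\]
Combining these facts with \eqref{E:Lap}, we get $\det(1+\ii K)=\Pi\,(1+\cO(Y^{-1}))$ and
\[
\partial_y\det(1+\ii K)=s_0\Pi\Bigl[\sum_{j=0}^n\frac{\ii\Lambda_j}{1+\ii\Lambda_j}+\cO\Bigl(\frac{\min(1,\Lambda_0)}Y\Bigr)\Bigr].
\]
This proves \eqref{E:sol}, because $s_0/Y=3/y$ and $2\ii\Lambda/(1+\ii\Lambda)=1+\tanh\log\Lambda+\ii\sech\log\Lambda$. \qed

\subsection{The collisionless shock: proof of Theorem~\ref{Th:zones}(iii)}\label{S:shock}

We prove \eqref{E:shock} as $Y\to\infty$, with $\kappa$ in any compact subset of $(0,2)$. Put $p=\eta_1^2\eta_2^2$, so that $\cR^2=\zeta^4-2\zeta^2+p$. The left side of the second equation in \eqref{E:eta} increases from $0$ to $2$ as $p$ goes from $0$ to $1$. So \eqref{E:eta} is uniquely solvable, and $p\to0$ as $\kappa\to0$.

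Let $\mathcal N(\zeta)=N[w](\ii s_0\zeta)$, with $N[w]$ as in Appendix~\ref{App}. On the real $\zeta$-axis, oriented to the right, its jump is
\[
\bpm1&0\\ \zeta^me^{-Y(\zeta^3-3\zeta+\kappa)}&1\epm\quad(\zeta>0),\qquad
\bpm1&-|\zeta|^me^{Y(\zeta^3-3\zeta-\kappa)}\\0&1\epm\quad(\zeta<0).
\]
We have $\mathcal N(-\zeta)=\sigma_1\mathcal N(\zeta)\sigma_1$, and by \eqref{E:coef},
\be\label{E:Nexp}
\mathcal N=I+\frac1{s_0\zeta}\bpm J&-\ii u\\ \ii u&-J\epm+\cO(\zeta^{-2}).
\ee

\medskip\noindent\textbf{The $g$-function.}
Take $\cR\sim\zeta^2$ at infinity, with cuts on the two bands $\pm[\eta_1,\eta_2]$. Then $\cR_+=\ii|\cR|$ on the right band, and $\cR<0$ on the gap $(-\eta_1,\eta_1)$. Landen's transformation gives
\[
I_0:=\int_0^{\eta_1}\frac{ds}{|\cR|}=\frac{\bK}{\eta_1+\eta_2},\qquad
I_1:=\int_{\eta_1}^{\eta_2}\frac{ds}{|\cR|}=\frac{2\bK'}{\eta_1+\eta_2}.
\]
The substitution $s\mapsto\eta_1\eta_2/s$ gives
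\[
\int_{\eta_2}^\infty\frac{ds}{\cR}=I_0,\qquad \int_{\eta_1}^{\eta_2}\frac{\log s\,ds}{|\cR|}=\frac12I_1\log(\eta_1\eta_2).
\]
Let $\psi=m\log|s|$ on the bands and $\psi=\psi_0$ on the gap. The choice of $\psi_0$ makes $\int_{-\eta_2}^{\eta_2}\psi/|\cR|\,ds=0$. For $\zeta\notin[-\eta_2,\eta_2]$ define
\[
\cG(\zeta)=-\kappa+3\int_{\eta_2}^\zeta\cR\,ds,\qquad
F(\zeta)=-\frac{\cR(\zeta)}{2\pi}\int_{-\eta_2}^{\eta_2}\frac{\psi(s)\,ds}{|\cR(s)|(s-\zeta)}.
\]
Both functions are odd; for $\cG$ this follows from \eqref{E:eta}. The function $F$ is bounded. At infinity,
\be\label{E:Ginf}
\cG=\zeta^3-3\zeta+\frac{3(1-p)}{2\zeta}+\cO(\zeta^{-3}),\qquad F=\frac{F_1}\zeta+\cO(\zeta^{-3}).
\ee
On the right band, $\cG_++\cG_-=-2\kappa$ and $F_++F_-=m\log\zeta$. On the gap, $\cG_+-\cG_-=-2\ii\Omega$ and $F_+-F_-=\ii\psi_0$.

Set
\[
T=\mathcal N\exp\bigl\{-\bigl[\tfrac Y2(\cG-\zeta^3+3\zeta)+F\bigr]\sigma_3\bigr\},\qquad
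\varphi=Y(\cG+\kappa)+2F-m\log\zeta .
\]
By symmetry it is enough to describe the jumps of $T$ for $\zeta>0$. They are
\[
\bpm e^{\ii\beta}&0\\ e^{-(\varphi_++\varphi_-)/2}&e^{-\ii\beta}\epm\quad\text{on }(0,\eta_1),\qquad
\bpm1&0\\e^{-\varphi}&1\epm\quad\text{on }(\eta_2,\infty),
\]
and, on $(\eta_1,\eta_2)$,
\[
\bpm e^{-\varphi_+}&0\\1&e^{-\varphi_-}\epm=\bpm1&e^{\varphi_-}\\0&1\epm\bpm0&-1\\1&0\epm\bpm1&e^{\varphi_+}\\0&1\epm .
\]
The real part of $\cG+\kappa$ equals $3\int_\zeta^{\eta_1}|\cR|\,ds>0$ on $[0,\eta_1)$, and it is positive on $(\eta_2,\infty)$. It is negative just above and below the band, by the Cauchy--Riemann equations and $\cG_+'=3\ii|\cR|$.

We open lenses around both bands. Outside fixed small discs about the four endpoints, the jumps are then, up to $\cO(e^{-cY})$, equal to $-\ii\sigma_2$ on the bands, $e^{\ii\beta\sigma_3}$ on the gap, and $I$ elsewhere.

\medskip\noindent\textbf{Outer parametrix.}
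Let $\vartheta(v)=\sum_{j\in\mathbb Z}e^{2\pi\ii jv-\pi j^2\bK'/\bK}$ and $v_0=\beta/2\pi$. Put
\[
A(\zeta)=\frac1{4I_0}\int_{\eta_2}^\zeta\frac{ds}\cR,\qquad
\gamma(\zeta)=\Bigl(\frac{(\zeta-\eta_2)(\zeta+\eta_1)}{(\zeta-\eta_1)(\zeta+\eta_2)}\Bigr)^{1/4},\qquad
\Xi(v)=\frac{\vartheta(v-v_0)}{\vartheta(v)},
\]
where $\gamma(\infty)=1$. Define
\[
T^\infty=\frac{\vartheta(0)}{2\vartheta(v_0)}
\bpm(\gamma+\gamma^{-1})\,\Xi(A-\frac14)&\ii(\gamma-\gamma^{-1})\,\Xi(-A-\frac14)\\[1mm]
-\ii(\gamma-\gamma^{-1})\,\Xi(A+\frac14)&(\gamma+\gamma^{-1})\,\Xi(-A+\frac14)\epm .
\]
On the bands, $A_++A_-\in\mathbb Z$ and $\gamma_+=\ii\gamma_-$. On the gap, $A_+-A_-=\ii\bK'/\bK$. Also $A(\infty)=1/4$. So $T^\infty$ has the limiting jumps and tends to $I$.

We have $A_\pm(0)=\frac14\pm\frac{\ii\bK'}{2\bK}$, and the Abel map is injective on the elliptic curve. Hence $\vartheta(A-\frac14)$ has no zero. The only zero of $\vartheta(A+\frac14)$ is at $\zeta=0$, where it is cancelled by the zero of $\gamma-\gamma^{-1}$. Since $v_0$ is real, $T^\infty$ and its inverse are bounded away from the endpoints, uniformly in $\beta$.

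Expanding at infinity with $A=\frac14-\frac1{4I_0\zeta}+\cO(\zeta^{-3})$, we find
\be\label{E:Tinf}
\begin{aligned}
\lim_{\zeta\to\infty}\zeta T^\infty_{12}&=-\ii\,\frac{\eta_2-\eta_1}2\,\frac{\vartheta(0)\vartheta(v_0+\frac12)}{\vartheta(\frac12)\vartheta(v_0)}=-\ii\,\frac{\eta_1+\eta_2}2\dn U,\\
\lim_{\zeta\to\infty}\zeta(T^\infty_{11}-1)&=\frac1{4I_0}\frac{\vartheta'(v_0)}{\vartheta(v_0)}=\frac{\eta_1+\eta_2}2\zn U .
\end{aligned}
\ee

\medskip\noindent\textbf{Endpoints and conclusion.}
Near $\eta_2$, the map $\zeta\mapsto(\cG+\kappa)^{2/3}$ is conformal. Conjugation by $e^{\varphi\sigma_3/2}$ makes the jumps constant and equal, up to a constant conjugation, to those of the Airy model. The factor $e^{2F}\zeta^{-m}$ is bounded and its boundary values on the band multiply to one, so it is absorbed in the analytic prefactor. Near $\eta_1$ the same holds with $\varphi\pm\ii\beta$ and $\cG+\kappa\pm\ii\Omega$ for $\pm\im\zeta>0$.

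The usual Airy parametrices~\cite{DKMVZ} therefore solve the jumps exactly in the four discs and match $T^\infty$ to within $I+\cO(Y^{-1})$ on their boundaries. The small norm argument gives $T=(I+\cO(Y^{-1}\zeta^{-1}))T^\infty$ as $\zeta\to\ii\infty$. Comparing \eqref{E:Nexp} with \eqref{E:Ginf} and \eqref{E:Tinf}, and using $s_0Y=y^2/9$, we obtain \eqref{E:shock}. \qed

\subsection{Saturation: proof of Theorem~\ref{Th:zones}(iv)}

We use the notation of Appendix~\ref{App}. In particular,
\[
\cT=\tr(KR)=\tau\partial_\tau\arg\det(1+\ii K),\qquad \cT'=\tfrac12\tau\partial_\tau u .
\]
By Lemma~\ref{L:id},
\[
\Bigl(u'^2+u^4-\frac y3u^2+\frac J3\Bigr)'=\frac{4m}3u'\cT=\frac{4m}3(u\cT)'-\frac m3\tau\partial_\tau J' .
\]
All these quantities vanish as $y\to-\infty$. Also $\partial_\tau J\ge0$, because $J=2\tr(SK^2R)$ and $K$ is proportional to $\tau$. Integrating, we get
\be\label{E:energy}
u'^2+\Bigl(u^2-\frac y6\Bigr)^2\le\frac{y^2}{36}-\frac J3+\frac{4m}3u\cT .
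\ee
We show that the right side is at most $o(y^2)$ when $t\to\infty$ and $y/y_*\to\infty$.

Let $s_1=\log(1/\tau)/(2y)$, and split the trace $\cT$ at $s=s_1$. We use $0\le KR\le K$ for $s<s_1$, and $\tr(SKR)=u/2$ for $s>s_1$. This gives
\[
\cT\le\int_0^{s_1}\frac{w\,ds}{4\pi s}+\frac u{2s_1}\le\tau^{1/2}s_1^m+\frac{Cy^{3/2}}{\log(1/\tau)}=o(y^{3/2}).
\]
Hence $u\cT=o(y^2)$.

Now fix $\kappa_0\in(0,1)$. Since $y/y_*\to\infty$, eventually $\tau\ge\tau_0:=s_0^{-m}e^{-\kappa_0Y}$. Monotonicity in $\tau$ and Section~\ref{S:shock} give
\[
J(y;\tau)\ge J(y;\tau_0)=\frac{y^2}{12}\bigl(1-p(\kappa_0)+o(1)\bigr).
\]
Letting $\kappa_0\to0$, we obtain $J\ge\frac{y^2}{12}-o(y^2)$. Then \eqref{E:energy} gives both $u^2=y/6+o(y)$ and $J\le\frac{y^2}{12}+o(y^2)$.

Finally, $(2/\rho)^2\,y/6=(\xi-\xi_c)/(2\sqrt2)$. When $y=o(t^{2/21})$, the error in Theorem~\ref{Th:main} is $o(t^{-1/3}y^{1/2})$. This proves \eqref{E:sat}. \qed

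\section{Concluding remarks}

For solitonless data satisfying \eqref{E:decay}, the edge of the wedge is now classified by the integer $m$. The tritronqu\'ee layer of~\cite{ZGW} is the case $m=0$. For $m\ge1$ it is replaced by an Airy zone, a delayed soliton train and a collisionless shock. To leading order, the delay depends on the datum only through $m$.

The results have three limitations. First, the error in \eqref{E:main} is smaller than the saturated envelope only for $y=o(t^{2/21})$, so we do not reach fixed rays inside the wedge. Second, in the overlap between zones (ii) and (iii), where the number of solitons is unbounded but $y/y_*\to1$, we give the determinant formula but no simpler one. Third, we have not considered eigenvalues or zeros of $a$ on the continuous spectrum.

\appendix
\section{The determinant parametrix}\label{App}

Let $m\ge1$, $y\in\R$ and $0<\tau\le1$. On $L^2(\R_+)$ we use the bilinear pairing $\langle f,g\rangle=\int fg\,ds$, and $|f\rangle\langle g|$ is the operator $h\mapsto f\langle g,h\rangle$. Let $S$ be multiplication by $s$, and put $v=(w/2\pi)^{1/2}$.

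The operator $K$ is nonnegative, because $(s+s')^{-1}=\int_0^\infty e^{-(s+s')x}dx$. Its trace is $\int w/(4\pi s)\,ds<\infty$. It satisfies
\be\label{E:disp}
SK+KS=|v\rangle\langle v| .
\ee
Write $G=(1+\ii K)^{-1}$, $\overline G=(1-\ii K)^{-1}$ and $R=(1+K^2)^{-1}$. The rapid decay of $v$ justifies all manipulations with the unbounded operator $S$.

Since $\partial_yK=\frac12|v\rangle\langle v|$, definition \eqref{E:uJ} reads $u-\ii J=\langle v,Gv\rangle$. By \eqref{E:disp},
\be\label{E:forms}
u=\langle v,Rv\rangle=2\tr(SKR),\qquad J=\langle v,KRv\rangle=2\tr(SK^2R).
\ee
In particular, $u$ and $J$ are positive and at most $\|v\|^2$. For $y\le0$ we have $\|v\|^2\le C\tau\ay^{-2}$.

\begin{lemma}\label{L:id}
With $\cT=\tr(KR)$,
\[
J'=u^2,\qquad 3(u''+2u^3)=yu+2m\cT .
\]
\end{lemma}

\begin{proof}
Let $c_j=\langle v,GS^jv\rangle$ and $c_{11}=\langle Sv,GSv\rangle$, so that $c_0=u-\ii J$. From \eqref{E:disp},
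\[
\overline GS-SG=\ii\,|\overline Gv\rangle\langle Gv| .
\]
Pair this with $v$ on the left, and with $v$ or $Sv$ on the right. This gives
\[
\im c_1=-\tfrac12|c_0|^2,\qquad c_2^*-c_{11}=\ii c_0^*c_1 .
\]
Since $v'=\frac12Sv$ and $G'=-\frac{\ii}2|Gv\rangle\langle Gv|$, we also have
\[
c_0'=c_1-\tfrac{\ii}2c_0^2,\qquad c_0''=\tfrac12(c_2+c_{11})-\tfrac{3\ii}2c_0c_1-\tfrac12c_0^3 .
\]
The imaginary part of the first formula is $J'=u^2$.

The kernel of $S^3K+KS^3$ is $v(s)v(s')(s^2-ss'+s'^2)$. Therefore
\begin{align*}
2\re\tr(GKS^3)&=\re(2c_2-c_{11})=\tfrac12\re(c_2+c_{11})+\tfrac32\re(c_2-c_{11})\\
&=u''+\re\bigl(3\ii uc_1+\tfrac12c_0^3\bigr)=u''+2u^3 .
\end{align*}
Replacing $w(s)$ by $w(\ell s)$, $\ell>0$, conjugates $K$ by a unitary dilation and leaves $\det(1+\ii K)$ unchanged. Differentiation at $\ell=1$ gives $\tr[GK(m+yS-3S^3)]=0$. Twice the real part of this identity is the second claim.
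\end{proof}

We turn to the RH problem. Let $h$ be a rapidly decaying Lipschitz function on $[0,\infty)$ with $h(0)=0$.

\begin{RHP}\label{RHP:N}
Find a $2\times2$ matrix $N=N[h]$ with the following properties.
\begin{itemize}
\item \textbf{Analyticity.} $N$ is bounded and analytic in $\C\setminus\ii\R$, with continuous boundary values.
\item \textbf{Jump condition.} With both rays oriented away from the origin,
\[
N_+=N_-\bpm1&0\\h(s)&1\epm\quad\text{at }z=\ii s,\qquad N_+=N_-\bpm1&h(s)^*\\0&1\epm\quad\text{at }z=-\ii s .
\]
\item \textbf{Normalization.} $N=I+N^{(1)}/z+\cO(z^{-2})$ as $z\to\infty$.
\end{itemize}
\end{RHP}

\begin{lemma}\label{L:stab}
The solution $N[w]$ exists, satisfies $N(-z)=\sigma_1N(z)\sigma_1$, and has
\be\label{E:coef}
N^{(1)}[w]=\bpm \ii J&u\\-u&-\ii J\epm,\qquad u\le C\ay^{1/2},\qquad J\le C\ay^2 .
\ee
Let $s_*=4\ay^{1/2}$ and $L=8\ay^2$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,s_*/2]$ and $\chi=0$ beyond $s_*$. Suppose that $h=\chi w(1+\mu)$ is Lipschitz, where $\mu$ is complex valued and $|\mu|\le\varepsilon\le1/4$. Then $N=N[h]$ exists and has the following properties, with constants depending only on $m$.
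\begin{enumerate}[(a)]
\item $\det N=1$, and $N$ is unitary on $\R\setminus\{0\}$. Also $|Ne_2|\le1$ in $\C_+$ and $|Ne_1|\le1$ in $\C_-$.
\item $|N|\le C$ for $|z|\ge L$. Moreover $|N^{(1)}|\le CL$, and $|N-I-N^{(1)}/z|\le CL^2/|z|^2$ for $|z|\ge2L$.
\item $|N^{(1)}[h]-N^{(1)}[w]|\le C(\tau+\varepsilon\ay^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: symmetry and comparison.}
Consider any $h$ for which a solution exists. Liouville's theorem gives $\det N=1$ and uniqueness, and hence $N(z^*)^*=\sigma_2N(z)\sigma_2$. So $N$ is unitary on the real axis. The column $Ne_2$ is bounded and analytic in $\C_+$, so $|Ne_2|\le1$ there by the maximum principle. The first column follows by symmetry. This proves (a).

Let $N$ and $\widetilde N$ be the solutions for two weights $h$ and $\tilde h$. The additive jump of $\widetilde NN^{-1}$ at $z=\ii s$ is $(\tilde h-h)(\widetilde Ne_2)(N_{22},-N_{12})$, and the jump at $-\ii s$ is symmetric to it. Put
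\[
\mathcal I=\int_0^\infty|\tilde h-h|\,|\widetilde N(\ii s)e_2|\,|N(\ii s)e_2|\,ds .
\]
The Plemelj formula gives
\be\label{E:comp}
|\widetilde N^{(1)}-N^{(1)}|\le C\mathcal I,\qquad |\widetilde N(z)N(z)^{-1}-I|\le C\mathcal I/|z| .
\ee
The second bound holds for $|z|\ge2s_*$, provided both weights are supported in $[0,s_*]$.

\smallskip
\emph{Step 2: existence.}
We treat together the case of $w$, with $\mu=0$, and the case of $h$. In the second case, let $v$, $K$, $G$, $R$ be formed from $w_0=\chi w$ in place of $w$. We look for the solution in the form
\be\label{E:rep}
Ne_1=e_1+\int_0^\infty\frac{v\Phi_1\,ds}{\ii s-z},\qquad Ne_2=e_2+\int_0^\infty\frac{v\Phi_2\,ds}{\ii s+z},
\ee
with $\Phi_1,\Phi_2\in L^2(\R_+;\C^2)$. The jump conditions say that
\[
\Phi_1=(1+\mu)\,v\,N(\ii s)e_2,\qquad \Phi_2=(1+\mu^*)\,v\,N(-\ii s)e_1 .
\]
Equivalently,
\be\label{E:sys}
\bpm(1+\mu)^{-1}&\ii K\\ \ii K&(1+\mu^*)^{-1}\epm\bpm\Phi_1\\ \Phi_2\epm=\bpm ve_2\\ ve_1\epm .
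\ee
For $\mu=0$, the operator is the identity plus a skew-adjoint operator. Its inverse therefore has norm at most one, however large $K$ is. The solution is
\[
\Phi_1=\bpm-\ii KRv\\ Rv\epm,\qquad \Phi_2=\sigma_1\Phi_1,\qquad \|\Phi_1\|^2=\|\Phi_2\|^2=\langle v,Rv\rangle .
\]
For $|\mu|\le1/4$ the operator changes by at most $1/3$ in norm. So \eqref{E:sys} remains solvable, and the norm of its solution grows by a factor of at most $3/2$.

Because the weight is $\cO(s)$, two iterations of \eqref{E:sys} show that $N(\ii s)e_2$ and $N(-\ii s)e_1$ are bounded, with derivatives $\cO(1/s)$. The densities in \eqref{E:rep} are then Lipschitz and vanish at $0$. Hence $N$ is bounded and solves the RH problem.

For $\mu=0$, formula \eqref{E:rep} gives the symmetry in $z\mapsto-z$ and the expression for $N^{(1)}[w]$ in \eqref{E:coef}. Let $u_0$ and $J_0$ be the quantities \eqref{E:forms} for the weight $w_0$. We have also shown that
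\be\label{E:L2}
\int_0^\infty w_0\,|N(\ii s)e_2|^2\,ds\le Cu_0\qquad\text{for }N=N[w_0]\text{ and for }N=N[h].
\ee

\smallskip
\emph{Step 3: bounds for $u$ and $J$.}
For the weight $w_0$ we may work on $L^2(0,s_*)$, where $\|S\|\le s_*$. Both $R^{1/2}$ and $KR^{1/2}$ are contractions. By \eqref{E:disp},
\[
u_0=\bigl\|\,|R^{1/2}v\rangle\langle R^{1/2}v|\,\bigr\|=\bigl\|R^{1/2}(SK+KS)R^{1/2}\bigr\|\le2s_* .
\]
For $s\ge s_*/2$ we have $ys\le s^3/4$, so $\int(w-w_0)\,ds\le C\tau$. By (a) and \eqref{E:comp},
\be\label{E:trunc}
|u-u_0|+|J-J_0|\le C\tau .
\ee
Thus $u\le C\ay^{1/2}$. By Lemma~\ref{L:id} and the decay as $y\to-\infty$, we get $J=\int_{-\infty}^yu^2\,dy'\le C\ay^2$. This completes \eqref{E:coef}, and it shows that $u_0+J_0\le CL$.

\smallskip
\emph{Step 4: the bound for $N[w_0]$.}
We use the classical expression of a wave function as a ratio of determinants. Let $z=\ii\zeta$ with $|\zeta|\ge2s_*$. By \eqref{E:rep},
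\[
N_{11}+N_{21}=1+\ii\langle(\zeta-S)^{-1}v,Gv\rangle .
\]
By \eqref{E:disp}, $(\zeta+S)K(\zeta-S)^{-1}=K+|v\rangle\langle v|(\zeta-S)^{-1}$. Taking determinants,
\[
N_{11}+N_{21}=\frac{\det\bigl(1+\ii K\frac{\zeta+S}{\zeta-S}\bigr)}{\det(1+\ii K)}=\det\bigl(1+2\ii\,S^{1/2}GKS^{1/2}(\zeta-S)^{-1}\bigr).
\]
We have $GK=KR-\ii K^2R$, and both $KR$ and $K^2R$ are nonnegative. By \eqref{E:forms}, the trace norm of $S^{1/2}GKS^{1/2}$ is therefore at most $(u_0+J_0)/2$. Hence
\[
|N_{11}+N_{21}|\le\exp\{2(u_0+J_0)/|z|\}.
\]
The same argument with $-K$ in place of $K$ bounds $N_{11}-N_{21}$, and the symmetry in $z\mapsto-z$ bounds the second column. Since $L\ge2s_*$, we conclude that $|N[w_0]|\le C$ for $|z|\ge L$.

\smallskip
\emph{Step 5: the complex weight.}
Apply \eqref{E:comp} to $w_0$ and $h$. By \eqref{E:L2} and the Cauchy--Schwarz inequality,
\[
\mathcal I\le C\varepsilon u_0\le C\varepsilon\ay^{1/2}.
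\]
With \eqref{E:trunc} this proves (c). With Step~4 it gives $|N[h]|\le C$ for $|z|\ge L$. Since $N[h]$ is analytic for $|z|>s_*$, the rest of (b) follows from Cauchy's estimates for its Laurent coefficients.
\end{proof}

\end{document}
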